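\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\def \re{{\mathbb R}}
\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \s{\mathfrak{so}(3)}
\def \Id{\mathrm{Id}}

\begin{document}
\title[A short proof for transparent pairs]{A short proof of the classification of transparent pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $M$ be a closed oriented surface of negative curvature. Paternain showed that B\"acklund transformations generate all transparent $SO(3)$-pairs over $M$. We give a short proof of this theorem. Finiteness of the Fourier series comes from a single orthogonality relation. In a suitable gauge the B\"acklund transformation shifts the Fourier modes of one complex function, and the degree is lowered by reading off the top modes of two scalar equations.
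\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented Riemannian surface with unit circle bundle $SM$. We write $\phi_t$ for the geodesic flow, $X$ for its generator and $V$ for the generator of the rotations of the fibres. By a {\it pair} $(A,\Phi)$ we mean a smooth $\s$-valued 1-form $A$ on $M$ (the connection) together with a smooth map $\Phi:M\to\s$ (the Higgs field). We identify the pair with the function $B=A+\Phi$ on $SM$. Transport along geodesics is described by the cocycle $C:SM\times\re\to SO(3)$ solving
\[\partial_t C(x,v,t)=-B(\phi_t(x,v))\,C(x,v,t),\qquad C(x,v,0)=\Id.\]
The pair is {\it transparent} if $C(x,v,T)=\Id$ whenever $\phi_T(x,v)=(x,v)$. It is {\it cohomologically trivial} if $C(x,v,t)=b(\phi_t(x,v))b(x,v)^{-1}$ for some smooth $b:SM\to SO(3)$, that is, if
\begin{equation}
X(b)+Bb=0.
\label{eq:transport}
\end{equation}
Such a $b$ is called a {\it trivializing function}, and its existence implies transparency.

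In \cite[Theorem 6.4]{P2}, Paternain introduced the following way of producing new pairs. Give $\s$ the inner product $\langle g,h\rangle=\mathrm{trace}(gh^t)/2$, let $\star$ be the Hodge star and put $d_Ag=dg+[A,g]$.

\begin{Definition}{\rm A smooth map $a:SM\to SO(3)$ is {\it elementary} if $g:=a^{-1}V(a)$ depends only on the base point and $|g|=1$. We call $g$ the {\it axis} of $a$. If $(A,\Phi)$ is a pair and the axis satisfies
\begin{equation}
-\star d_Ag=[d_Ag,g],
\label{eq:g}
\end{equation}
then the {\it B\"acklund transform} of $(A,\Phi)$ by $a$ is given by
\begin{equation}
\begin{split}
\Phi_g&=a\big(\langle g,\Phi\rangle g+\star d_Ag\big)a^{-1},\\
A_g&=-X(a)a^{-1}+a(A+\Phi)a^{-1}-\Phi_g.
\end{split}
\label{eq:back}
\end{equation}}
\end{Definition}

Our aim is a simpler proof of the main result of \cite{P2} (see Theorem \ref{thm:main} below):

\medskip

\noindent{\bf Theorem.} {\it Suppose $M$ has negative curvature. A pair is transparent if and only if it is obtained from $(0,0)$ by finitely many B\"acklund transformations.}

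\medskip

As in \cite{P2}, we also classify, on any $M$, the pairs having a trivializing function with finite Fourier series (Theorem \ref{thm:any}).

The overall plan is Paternain's, and goes back to his work on $SU(2)$-connections \cite{P1}. The Livsic theorem provides $b$, negative curvature makes its Fourier series finite, and the extreme Fourier coefficient determines a line bundle with which one lowers the degree. Our Lemma \ref{lem:line}, which constructs this line bundle, is essentially his argument. The other steps are done differently.

Finiteness of the degree was proved in \cite{P} for $\Phi=0$ and in \cite[Theorem 4.1]{P2} in general. It was later extended to all dimensions in \cite[Theorem 4.6]{GPSU}, and to non-unitary pairs by means of a Carleman estimate in \cite{PS}. These proofs estimate the Fourier modes one at a time, and then either iterate a recurrence or sum with weights. We treat the whole tail of the series at once and do not separate $A$ from $\Phi$. One inner product then suffices, and it gives an explicit bound for the degree. The positivity still comes from the commutator used by Guillemin and Kazhdan \cite{GK}, and discarding low modes is a familiar device in tensor tomography, see for instance \cite{PSU}.

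For the B\"acklund transformation, the only earlier treatment we know is that of \cite{P2}. It sets up a correspondence between pairs and solutions of a non-linear PDE, computes how this PDE transforms, inverts the transformation by a second computation, and relates (\ref{eq:g}) to holomorphic subbundles by a third \cite[Theorem 5.1, Lemmas 6.1--6.3]{P2}. We need none of this. In a local gauge where $g$ is constant, the transformation multiplies one complex component $\alpha$ of $B$ by $e^{i\theta}$, and (\ref{eq:g}) just says that the mode $\alpha_1$ vanishes. The formulas (\ref{eq:back}), the inverse transformation and the lowering of the degree can all be read off in this gauge. Shifts of this kind are well known in the theory of unitons \cite{U,BG}, and the analogy with that theory was already noted in \cite{P1}. Finally, elementary maps are constructed by gluing over one disc, in place of the argument with Stiefel--Whitney classes and the Gysin sequence in \cite[Proposition 2.5]{P2}.

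Apart from textbook facts, we use without proof only the two classical results stated in Section \ref{sec:setup}. Both are also used in \cite{P2}.

\section{The set up and auxiliary results}
\label{sec:setup}

Put $H=[V,X]$ and let $K$ be the Gaussian curvature. The vector fields $X,H,V$ preserve the Liouville measure $\mu$, and
\[[V,H]=-X,\qquad [X,H]=KV.\]
A smooth scalar, vector or matrix function $u$ on $SM$ has a Fourier series $u=\sum_{m\in\Z}u_m$, where $V(u_m)=im\,u_m$, which converges in $C^\infty$. We call $u_m$ the {\it mode} $m$ of $u$. The {\it degree} of $u$ is the supremum of $|m|$ over its non-zero modes. Distinct modes are orthogonal for the inner product $(u,w)=\int_{SM}\mathrm{trace}(uw^*)\,d\mu$, and $u_{-m}=\overline{u_m}$ if $u$ is real.

Pairs are precisely the functions $B:SM\to\s$ of degree $\leq 1$, with $\Phi=B_0$ and $A=B_{-1}+B_1$. On 1-forms, regarded as functions on $SM$, we have $\star=-V$.

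Following \cite{GK}, write $X=\eta_++\eta_-$ with $\eta_\pm=(X\mp iH)/2$. The operator $\eta_\pm$ sends the mode $m$ to the mode $m\pm1$. Let $z$ be an isothermal coordinate, so that the metric is $e^{2\lambda}|dz|^2$, and let $\theta$ be the angle from the real coordinate direction to $v$. Then
\begin{equation}
V=\partial_\theta,\qquad \eta_-=\overline{\eta_+}=e^{-\lambda-i\theta}\big(\bar\partial-i(\bar\partial\lambda)\partial_\theta\big).
\label{eq:eta}
\end{equation}
In particular $X(\theta)$ has only the modes $\pm1$.

The first result we quote is the smooth Livsic theorem. It applies when $K<0$, since the geodesic flow is then transitive and Anosov.

\begin{Theorem}[\cite{L1,L2,NT}] Let $C$ be a smooth cocycle with values in a compact Lie group, over a smooth transitive Anosov flow $\phi_t$ on a closed manifold. If $C(p,T)=\Id$ whenever $\phi_Tp=p$, then $C(p,t)=b(\phi_tp)b(p)^{-1}$ for a smooth map $b$ into the group.
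\label{thm:livsic}
\end{Theorem}

The second is the existence of local holomorphic frames over a Riemann surface.

\begin{Theorem}[\cite{KM}] If $Q$ is a smooth function near $z_0\in\C$ with values in complex square matrices, then $\bar\partial F+QF=0$ has a smooth invertible solution $F$ near $z_0$.
\label{thm:km}
\end{Theorem}

We identify $\s$ with $\re^3$ by requiring $gy=g\times y$ for all $y\in\re^3$. The bracket becomes the cross product, $\langle\cdot,\cdot\rangle$ becomes the Euclidean inner product, and conjugation by $r\in SO(3)$ becomes the rotation $r$. If $|g|=1$, then $e^{\theta g}$ is the rotation through the angle $\theta$ about $g$. It is $2\pi$-periodic and of degree one in $\theta$.

\begin{Lemma} Every smooth $g:M\to\s$ with $|g|=1$ is the axis of an elementary map.
\label{lem:a}
\end{Lemma}

\begin{proof} Let $D$ be a closed disc with centre $p$ in an isothermal chart. Choose a unit vector field on $M\setminus\{p\}$ and let $\vartheta$ be the angle from this field to $v$. Then $a=e^{\vartheta g}$ solves $V(a)=ag$ over $M\setminus\{p\}$.

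Over $D\setminus\{p\}$ we have $\vartheta=\theta+\psi(x)$, and by the Poincar\'e--Hopf theorem the angle $\psi$ winds $-\chi(M)$ times along $\partial D$. The loop $e^{\psi g}|_{\partial D}$ is homotopic to $e^{\psi g(p)}|_{\partial D}$, which is contractible because $\chi(M)$ is even and $\pi_1(SO(3))=\Z_2$. Hence some smooth $r:D\to SO(3)$ equals $e^{\psi g}$ near $\partial D$. Redefine $a$ over $D$ to be $re^{\theta g}$.
\end{proof}

\section{Finite degree in negative curvature}

Below, $\|\cdot\|$ is the $L^2$-norm and $\|\cdot\|_\infty$ is the maximum over $SM$ of the operator norm.

\begin{Theorem} Suppose $K\leq-\kappa<0$. If $b$ is a trivializing function of a pair $B$, then its degree is at most $\kappa^{-1}\big(\|B\|_\infty^2+\|H(B)\|_\infty\big)$.
\label{thm:finite}
\end{Theorem}

\begin{proof} Let $P=X+B$, fix $N\geq1$ and put $w=\sum_{m\geq N}b_m$. Since $Pb=0$ and $P$ raises modes by at most one, $Pw=-P(b-w)$ has only modes $\leq N$. On the other hand, $(X-iH)w=2\eta_+w$ has only modes $\geq N+1$. These two functions are therefore orthogonal:
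\begin{equation}
(Pw,Xw)=(Pw,iHw).
\label{eq:orth}
\end{equation}
For the left hand side, $Pw-Xw=Bw$ gives
\[2\Re(Pw,Xw)=\|Pw\|^2+\|Xw\|^2-\|Bw\|^2\geq-\|B\|^2_\infty\|w\|^2.\]
For the right hand side, note that $P$ is skew-symmetric, $iH$ is symmetric and $[iH,P]=-iKV+iH(B)$. Thus
\begin{align*}
2\Re(Pw,iHw)=([iH,P]w,w)&=\sum_{m\geq N}m\,(Kb_m,b_m)+(iH(B)w,w)\\
&\leq\big(-\kappa N+\|H(B)\|_\infty\big)\|w\|^2.
\end{align*}
By (\ref{eq:orth}), $w=0$ as soon as $\kappa N>\|B\|_\infty^2+\|H(B)\|_\infty$. The negative modes of $b$ are the conjugates of the positive ones, so the theorem follows.
\end{proof}

\section{The B\"acklund transformation as a shift}

From here on the curvature is arbitrary, until Theorem \ref{thm:main}. Smooth maps $a:SM\to SO(3)$ act on the left on smooth functions $B:SM\to\s$ by
\[a\cdot B:=aBa^{-1}-X(a)a^{-1},\quad\text{so that}\quad X+a\cdot B=a\circ(X+B)\circ a^{-1}.\]
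In this notation (\ref{eq:transport}) reads $B=b\cdot0$, and (\ref{eq:back}) gives $A_g+\Phi_g=a\cdot B$. Maps $r:M\to SO(3)$ act on pairs by the usual gauge transformations.

If $a$ is elementary with axis $g$ and $r:M\to SO(3)$ is smooth, then $ra$ and $ar$ are elementary, with axes $g$ and $r^{-1}gr$. The inverse $a^{-1}$ is elementary too, because $aV(a^{-1})=-aga^{-1}$ and $V(aga^{-1})=a[g,g]a^{-1}=0$.

\subsection{Adapted gauges} Write $\re^3=\C\times\re$ via $(y^1,y^2,y^3)\mapsto(y^1+iy^2,y^3)$, and let $J=(0,1)$ be the third basis vector. Then
\begin{equation}
(\alpha,\beta)\times(\zeta,\nu)=\big(i\beta\zeta-i\nu\alpha,\ \Im(\bar\alpha\zeta)\big),\qquad e^{\theta J}(\zeta,\nu)=(e^{i\theta}\zeta,\nu).
\label{eq:cross}
\end{equation}

Let $B$ be a pair and let $a$ be elementary with axis $g$. On a small isothermal disc $U$, choose a smooth $s:U\to SO(3)$ whose third column is $g$, so that $g=sJs^{-1}$. Integrating $V(a)=ag$ along the fibres gives
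\[a=r\,e^{\theta J}s^{-1}\]
for a smooth $r:U\to SO(3)$. In particular $a$ has degree one. Passing to the {\it adapted gauge} means replacing
\[(B,\,g,\,a)\quad\text{by}\quad(s^{-1}\cdot B,\,J,\,e^{\theta J}),\]
and a trivializing function $b$, if there is one, by $s^{-1}b$.

This conjugates $\Phi$, $g$ and $d_Ag$ by $s^{-1}$, so it preserves (\ref{eq:g}) and conjugates $\Phi_g$ by $r^{-1}$. It replaces $a\cdot B$ by $r^{-1}\cdot(a\cdot B)$ and $ab$ by $r^{-1}ab$. Hence it does not affect whether $a\cdot B$ is a pair, whether its mode $0$ is $\Phi_g$, or the degree of $ab$.

In an adapted gauge we write
\[B=(\alpha,\beta),\qquad\alpha=\alpha_{-1}+\alpha_0+\alpha_1,\]
where the $\alpha_m$ are the modes of the complex scalar function $\alpha$.

\begin{Proposition} Let $B=A+\Phi$ be a pair and let $a$ be elementary with axis $g$. Then $a\cdot B$ is a pair if and only if (\ref{eq:g}) holds, and in that case it is the pair $(A_g,\Phi_g)$. In an adapted gauge, both conditions are equivalent to $\alpha_1=0$.
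\label{prop:shift}
\end{Proposition}

\begin{proof} In an adapted gauge,
\begin{equation}
a\cdot B=\big(e^{i\theta}\alpha,\ \beta-X(\theta)\big),
\label{eq:shift}
\end{equation}
and this has degree $\leq1$ exactly when $\alpha_1=0$. By (\ref{eq:cross}) we have $d_Ag=A\times J=(-i\alpha_{-1}-i\alpha_1,0)$, and therefore
\[\star d_Ag=(\alpha_{-1}-\alpha_1,0),\qquad[d_Ag,g]=(-\alpha_{-1}-\alpha_1,0).\]
So (\ref{eq:g}) also says that $\alpha_1=0$. In that case $\langle g,\Phi\rangle g+\star d_Ag=(\alpha_{-1},\beta_0)$. Hence $\Phi_g=(e^{i\theta}\alpha_{-1},\beta_0)$, which is the mode $0$ of (\ref{eq:shift}).
\end{proof}

Thus the B\"acklund transforms of a pair $B$ are exactly the {\it pairs} of the form $a\cdot B$ with $a$ elementary. Since $a\cdot(b\cdot0)=(ab)\cdot0$ and $a^{-1}$ is elementary, we obtain:

\begin{Corollary} Suppose that $a$ is elementary and that $B$ and $a\cdot B$ are both pairs. Then each is a B\"acklund transform of the other. If $b$ trivializes $B$, then $ab$ trivializes $a\cdot B$.
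\label{cor:sym}
\end{Corollary}

\section{Lowering the degree and the classification}

In the next two statements, $B$ is a pair with a trivializing function $b$ of finite degree $N\geq1$. A subspace of $\C^3$ is called {\it isotropic} if the bilinear form $y^ty'$ vanishes on it. Since this form is non-degenerate, isotropic subspaces have dimension at most one.

\begin{Lemma} The mode $b_{-N}$ vanishes over only finitely many points of $M$, and its image lies in a smooth bundle $L\subset M\times\C^3$ of isotropic lines.
\label{lem:line}
\end{Lemma}

\begin{proof} The mode $-N-1$ of (\ref{eq:transport}) is $\eta_-b_{-N}+B_{-1}b_{-N}=0$. Write $b_{-N}=h(z)e^{-iN\theta}$ locally. By (\ref{eq:eta}),
\[\bar\partial h+Qh=0,\qquad Q=e^{\lambda+i\theta}B_{-1}-N(\bar\partial\lambda)\Id,\]
and $Q$ does not depend on $\theta$. If $F$ is given by Theorem \ref{thm:km}, then $F^{-1}h$ is holomorphic. As $M$ is connected and $b_{-N}\not\equiv0$, the identity theorem shows that near each point $z_0$ we have $h=(z-z_0)^k\tilde h$, with $k\geq0$ and $\tilde h$ a smooth, nowhere zero matrix function. In particular the zeros are isolated.

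The mode $-2N$ of $b^tb=\Id$ gives $h^th=0$, hence $\tilde h^t\tilde h=0$. So the image of $\tilde h$ is an isotropic line, spanned locally by a non-vanishing column of $\tilde h$. Off a finite set these lines are the images of $b_{-N}$, and so they fit together to form $L$.
\end{proof}

\begin{Proposition} There is an elementary map $a$ such that $a\cdot B$ is a pair and $ab$ has degree $\leq N-1$.
\label{prop:lower}
\end{Proposition}

\begin{proof} Since $L$ is isotropic, it is locally spanned by $e_1-ie_2$, where $e_1,e_2$ are smooth, real and orthonormal. Any other such choice differs by a rotation in the plane of $e_1$ and $e_2$, so $g=e_1\times e_2$ is defined on all of $M$. Let $a$ be an elementary map with axis $g$ (Lemma \ref{lem:a}). We work in the adapted gauge for which $s$ has columns $e_1,e_2,g$. In this gauge the columns of $b_{-N}$ are multiples of $(1,-i,0)$, and those of $b_N$ are multiples of $(1,i,0)$.

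For a unit vector $\xi\in\re^3$, write $b\xi=(\zeta,\nu)\in\C\times\re$. By the form of $b_{\pm N}$,
\[\zeta_N=0,\qquad\nu_{\pm N}=0,\]
and $\zeta_{-N}\neq0$ wherever $b_{-N}\xi\neq0$. Thus the modes of $\zeta$ lie in $[-N,N-1]$, and $\nu$ has degree $\leq N-1$.

Now $b\xi$ has length one, and by (\ref{eq:cross}) the last component of $(X+B)b\xi=0$ is $X(\nu)+\Im(\bar\alpha\zeta)=0$. That is,
\[\zeta\bar\zeta+\nu^2=1,\qquad\alpha\bar\zeta-\bar\alpha\zeta=2iX(\nu).\]
Take the mode $2N-1$ of the first equation and the mode $N+1$ of the second. The terms $\nu^2$ and $1$ have degree $\leq 2N-2$, while $\bar\alpha\zeta$ and $X(\nu)$ have only modes $\leq N$. What remains is
\[\zeta_{N-1}\,\overline{\zeta_{-N}}=0,\qquad\alpha_1\,\overline{\zeta_{-N}}=0.\]
By Lemma \ref{lem:line}, the set of $(x,\xi)$ for which $b_{-N}\xi\neq0$ over $x$ is dense. By continuity, $\alpha_1=0$, and $\zeta_{N-1}=0$ for every $\xi$.

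The first of these facts says that $a\cdot B$ is a pair (Proposition \ref{prop:shift}). The second says that the modes of $\zeta$ lie in $[-N,N-2]$, so $ab\xi=(e^{i\theta}\zeta,\nu)$ has degree $\leq N-1$ for every $\xi$.
\end{proof}

\begin{Theorem} Let $M$ be any closed connected oriented Riemannian surface. A pair has a trivializing function of finite degree if and only if it is obtained from $(0,0)$ by finitely many B\"acklund transformations. If the degree is $N\geq1$, at most $N$ transformations are needed.
\label{thm:any}
\end{Theorem}

\begin{proof} By Corollary \ref{cor:sym}, a pair obtained from $(0,0)$ in this way is trivialized by a product of elementary maps, and such a product has finite degree.

Conversely, let $B=b\cdot0$ be a pair with $b$ of degree $N\geq1$, and take $a$ from Proposition \ref{prop:lower}. If $ab$ has degree zero, then $b=a^{-1}(ab)$ is itself elementary, so $B$ is a B\"acklund transform of $(0,0)$. Otherwise, by induction on $N$, the pair $a\cdot B=(ab)\cdot0$ is reached from $(0,0)$ in at most $N-1$ steps, and $B$ is a B\"acklund transform of it by Corollary \ref{cor:sym}.

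If $b$ has degree zero, then $B$ is a gauge transform of $(0,0)$, and two steps suffice. Indeed, take an elementary $a$ with constant axis, so that (\ref{eq:g}) holds for $A=0$. Then $a\cdot0$ is a B\"acklund transform of $(0,0)$, and the elementary map $ba^{-1}$ carries it to $B$.
\end{proof}

When $K<0$, a transparent pair has a trivializing function by Theorem \ref{thm:livsic}, and this function has finite degree by Theorem \ref{thm:finite}. Since cohomologically trivial pairs are transparent, Theorem \ref{thm:any} yields:

\begin{Theorem} Let $M$ be a closed connected oriented surface with $K\leq-\kappa<0$. An $SO(3)$-pair $B=A+\Phi$ is transparent if and only if it is obtained from $(0,0)$ by finitely many B\"acklund transformations (\ref{eq:back}). If $B$ is transparent and not gauge equivalent to $(0,0)$, at most $\kappa^{-1}\big(\|B\|_\infty^2+\|H(B)\|_\infty\big)$ transformations are needed.
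\label{thm:main}
\end{Theorem}

\begin{thebibliography}{99}

\bibitem{BG} F.E. Burstall, M.A. Guest, {\it Harmonic two-spheres in compact symmetric spaces, revisited,} Math. Ann. {\bf 309} (1997) 541--572.

\bibitem{GPSU} C. Guillarmou, G.P. Paternain, M. Salo, G. Uhlmann, {\it The X-ray transform for connections in negative curvature,} Comm. Math. Phys. {\bf 343} (2016) 83--127.

\bibitem{GK} V. Guillemin, D. Kazhdan, {\it Some inverse spectral results for negatively curved 2-manifolds,} Topology {\bf 19} (1980) 301--312.

\bibitem{KM} J.-L. Koszul, B. Malgrange, {\it Sur certaines structures fibr\'ees complexes,} Arch. Math. {\bf 9} (1958) 102--109.

\bibitem{L1} A.N. Livsic, {\it Certain properties of the homology of $Y$-systems,} Mat. Zametki {\bf 10} (1971) 555--564.

\bibitem{L2} A.N. Livsic, {\it Cohomology of dynamical systems,} Izv. Akad. Nauk SSSR Ser. Mat. {\bf 36} (1972) 1296--1320.

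\bibitem{NT} V. Ni\c tic\u a, A. T\"or\"ok, {\it Regularity of the transfer map for cohomologous cocycles,} Ergodic Theory Dynam. Systems {\bf 18} (1998) 1187--1209.

\bibitem{P} G.P. Paternain, {\it Transparent connections over negatively curved surfaces,} J. Mod. Dyn. {\bf 3} (2009) 311--333.

\bibitem{P1} G.P. Paternain, {\it B\"acklund transformations for transparent connections,} J. Reine Angew. Math. {\bf 658} (2011) 27--37.

\bibitem{P2} G.P. Paternain, {\it Transparent pairs,} J. Geom. Anal. {\bf 22} (2012) 1211--1235. Statement numbers refer to arXiv:1012.0492.

\bibitem{PS} G.P. Paternain, M. Salo, {\it Carleman estimates for geodesic X-ray transforms,} arXiv:1805.02163.

\bibitem{PSU} G.P. Paternain, M. Salo, G. Uhlmann, {\it Tensor tomography on surfaces,} Invent. Math. {\bf 193} (2013) 229--247.

\bibitem{U} K. Uhlenbeck, {\it Harmonic maps into Lie groups (classical solutions of the chiral model),} J. Differential Geom. {\bf 30} (1989) 1--50.

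\end{thebibliography}

\end{document}
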